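# The largest Hopf index at finite hopping range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopf insulators are two-band topological phases whose realization is limited by the long hoppings they require. We determine how large the Hopf index can be at hopping range $R$. On any Bravais lattice with cell volume $V$ and nearest-neighbor distance $a$, the maximum is $(9\pi/32+o(1))R^4/(Va)$, provided that the gap is not exponentially small in $R$. Every integer below any fixed fraction of this value is realized with a gap independent of $R$. For a two-dimensional lattice driven around a pump cycle with $R$ harmonics, the maximum grows as $R^2$. Its sharp coefficient is obtained for every hopping polygon and equals $9/8$ for the nearest-neighbor square lattice. With no condition on the size of the gap, the maximum for axial ranges $R_1,R_2\le R_3$ is of order $R_1R_2R_3^2$.

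**Contents**

1. Introduction
2. Hopf index and hopping range
3. Upper bounds on the Hopf index
4. Engineering models with large Hopf index
5. Conclusion and outlook

Appendix A. Derivation of the local bounds

## 1. Introduction

Topological integers entered band theory through the quantized Hall conductance and the quantized charge pump [1]. Cold atoms have since made it possible to assemble topological lattice models term by term, as reviewed by Zhang, Zhu, Zhao, Yan and Zhu [2]. Since every hopping has to be engineered, it is natural to ask which integers a given set of hoppings can produce.

The question is most pressing for the Hopf insulator, introduced by Moore, Ran and Wen [3] and discussed in Sec. 4.3.6 of Ref. [2]. Deng, Wang, Shen and Duan constructed models of arbitrary Hopf index [4]. Their family has index at most $2pq$ and contains hoppings over $p+q$ sites, so it reaches at most $R^2/2$ at range $R$. Realizations have been proposed with cold atoms [5] and dipolar spins [6], and achieved in electric circuits [7]. Recently, Liu, Liang and Gao showed that the index vanishes at finite range if both bands are exactly flat [8].

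Related results come from two directions. In geometry, Gromov showed that the Hopf invariant of maps with Lipschitz constant $L$ can be of order $L^4$ and no larger [9]; Guth studied the dependence on the metric [10]. With standard approximation theory, this gives the order $R^4$ at a fixed small gap. The constants do not match, and the upper one diverges as the gap closes. In two dimensions, the Chern number was related to the hopping range in Ref. [11]. Arriagada Cortés and Juričić recently found its maxima for a square-lattice family through thirteenth neighbors [12]. Their signature method goes back to Petrovskii, Oleinik, Arnold and Khovanskii [13,14]. To our knowledge, no sharp result of this kind is available for the Hopf index, which depends nonlocally on the Berry curvature.

This article provides the following.

i) For isotropic hopping we find the exact leading coefficient, $9\pi/32$, on every lattice. It holds even for gaps as small as $e^{-o(R)}$.

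ii) For two-dimensional pumps we reduce the problem to an isoperimetric problem for the polarization, and again find the exact coefficient.

iii) For arbitrary nonzero gaps we find the maximum up to an absolute factor, for all anisotropies.

In Sec. 2 we fix the notation and state the results. The upper bounds are derived in Sec. 3, and models attaining them are constructed in Sec. 4. Section 5 gives an outlook. The proofs of three local estimates are placed in Appendix A.

## 2. Hopf index and hopping range

This section recalls the invariants of a two-band model and formulates the results.

### 2.1. Two-band models in momentum space

Let $\Lambda$ be a three-dimensional Bravais lattice with cell volume $V$, whose shortest nonzero vector has length $a$. For a right-handed basis $a_1,a_2,a_3$ we write $k_i=k\cdot a_i$. Omitting the scalar term, a two-band Hamiltonian is

$$
\mathcal H(k)=\mathbf d(k)\cdot\sigma,\qquad \mathbf d(k)=\sum_{r\in\Lambda}\mathbf d_r\,e^{ik\cdot r}\in\mathbb R^3\setminus\{0\}. \tag{1}
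$$

The vectors $r$ with $\mathbf d_r\ne0$ are the *hopping vectors*. The model has *range* $R$ if they all satisfy $|r|\le R$. We measure the gap by

$$
\delta=\frac{\min|\mathbf d|}{\max|\mathbf d|},\qquad \gamma=1+\ln\frac1\delta , \tag{2}
$$

and call $\delta$ the gap ratio.

Let $\omega=y\cdot dS/(4\pi|y|^3)$ be the normalized solid-angle form on $\mathbb R^3\setminus\{0\}$. The Berry curvature, in units of $2\pi$, is the two-form $F=\mathbf d^*\omega$, and $\mathbf F$ denotes the corresponding vector field. We call the model a *Hopf insulator* if its three Chern numbers vanish. Then $F=dA$, and the Hopf index is the homotopy invariant [3,15]

$$
\nu=-\int_{\rm BZ}A\wedge F . \tag{3}
$$

The substitution $k\to-k$ reverses $\nu$ and preserves both the hopping vectors and $\delta$.

For a nowhere vanishing map $f:\mathbb T^2\to\mathbb R^3$, the Chern number is the degree

$$
\deg f=\frac12\sum_{f_1=f_2=0}\operatorname{sgn}(f_3J),\qquad J=\frac{\partial(f_1,f_2)}{\partial(k_1,k_2)}, \tag{4}
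$$

whenever the zeros are nondegenerate.

We use Bernstein's root count [16]: $n$ Laurent polynomials in $n$ variables have at most $n!$ times the mixed volume of their Newton polytopes as isolated common zeros in $(\mathbb C\setminus0)^n$, with equality generically. The area of a planar set $K$ is written $|K|$.

### 2.2. Main results

**Result I (isotropic hopping).** *Every Hopf insulator of range $R$ with $\gamma\le R/a$ satisfies*

$$
|\nu|\le\left[\frac{9\pi}{32}+O\!\left(\Big(\frac{\gamma a}{R}\Big)^{1/4}\right)\right]\frac{R^4}{Va}, \tag{5}
$$

*where the implied constant is absolute. Conversely, for each $\varepsilon>0$ there is $\delta_\varepsilon>0$ such that, for all large $R$, every integer with $|\nu|\le(9\pi/32-\varepsilon)R^4/(Va)$ is the index of a Hopf insulator of range $R$ and gap ratio at least $\delta_\varepsilon$.*

Suppose that gap ratios down to $\delta(R)$ are admitted, where $\delta(R)\to0$ and $\ln\delta(R)=o(R)$. The least range that supports a large index $\nu$ is then

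$$
R_{\min}=(1+o(1))\left(\frac{32\,Va\,|\nu|}{9\pi}\right)^{1/4}.
$$

In the next two results, hopping vectors are written in lattice coordinates. The variable $k_3$ may also be the cyclic parameter of a two-dimensional pump, in which case its range is the number of harmonics in the drive. Let $P=-P$ be a convex lattice polygon, and let $P^\circ=\{w:w\cdot r\le1\text{ for all }r\in P\}$ be its polar.

**Result II (pumps).** *Every Hopf insulator with hopping vectors in $P\times[-R,R]$ and $\gamma\le R$ satisfies*

$$
|\nu|\le\left[\frac{9}{2|P^\circ|}+O\!\left(\Big(\frac\gamma R\Big)^{1/3}\right)\right]R^2, \tag{6}
$$

*where the implied constant depends only on $P$. For each $\varepsilon>0$ and all large $R$, there is such a model with $\nu\ge[9/(2|P^\circ|)-\varepsilon]R^2$ and gap ratio bounded below independently of $R$.*

With nearest-neighbor hopping, the coefficient is $9/8$ on the square lattice and $3/2$ on the triangular lattice.

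**Result III (arbitrary gap).** *Let $1\le R_1,R_2\le R_3$ be integers. The largest index among Hopf insulators with hopping vectors in $\prod_i[-R_i,R_i]$ satisfies*

$$
4R_1R_2\left\lfloor R_3^2/4\right\rfloor\le\nu_{\max}\le16R_1R_2R_3(R_1+R_2+R_3). \tag{7}
$$

## 3. Upper bounds on the Hopf index

When the gap is small, the Berry curvature can be very large at individual points. We show that its local average nevertheless has a universal ceiling, and that this average determines the leading part of $\nu$.

### 3.1. Local bounds on the Berry curvature

Let $f$ be a finite sum of plane waves on $\mathbb R^2$ or $\mathbb R^3$, with values in $\mathbb R^3$. It need not be periodic. Assume that its hopping vectors have length at most $R$ and that $\delta\le|f|\le1$. Put $F=f^*\omega$ and $\gamma=1+\ln(1/\delta)$. The following estimates are proved in Appendix A, with absolute constants.

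*Unsigned flux.* In the plane, for a disc $B$ of radius $h\ge\gamma/R$,

$$
\int_B|F|=O(R^2h^2). \tag{8}
$$

*Local linking.* In space, for a ball $B$ of radius $h\ge\gamma/R$,

$$
\int_B\int_B\frac{|\det(\mathbf F(x),\mathbf F(y),x-y)|}{|x-y|^3}\,dx\,dy=O(R^4h^4). \tag{9}
$$

*Signed flux.* In the plane, let the hopping vectors lie in a compact convex set $K=-K$ within the disc of radius $R$. For a square $Q$ of side $\ell\ge\gamma/R$,

$$
\left|\int_QF\right|\le\left[\frac{3|K|}{16\pi^2}+O(\eta R^2)\right]\ell^2,\qquad \eta=\sqrt{\frac{\gamma}{R\ell}} . \tag{10}
$$

For the full disc, the limiting flux density is $3R^2/16\pi$.

### 3.2. Isotropic hopping

We now derive Eq. (5). Normalize $\max|\mathbf d|=1$ and set

$$
\eta=(\gamma a/R)^{1/4},\qquad L=\eta/a,\qquad \ell=\eta^2/a .
$$

This $\eta$ agrees with the one in Eq. (10). Fix a smooth radial probability density $\chi$ supported in the unit ball, and put $\chi_L(x)=L^{-3}\chi(x/L)$ and $\bar{\mathbf F}=\chi_L*\mathbf F$.

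*The averaged curvature.* Fix a unit vector $u$, and tile each plane normal to $u$ by squares of side $\ell$. The restriction of $\mathbf d$ to such a plane has hopping vectors in a disc of radius $R$.

On each square, write $\chi_L$ as its minimum plus a remainder of size $O(\ell/L^4)$. Apply Eq. (10) to the first part and Eq. (8) to the second. Only $O(L^2/\ell^2)$ squares in each plane meet the support, and the relevant planes fill a thickness $2L$. The remainders therefore contribute $O(R^2\ell/L)=O(\eta R^2)$ to $u\cdot\bar{\mathbf F}$. Since $u$ is arbitrary,

$$
|\bar{\mathbf F}|\le\left[\frac3{16\pi}+O(\eta)\right]R^2 . \tag{11}
$$

*Long distances.* For a periodic divergence-free field of zero mean, let $\mathcal I(\mathbf B)=\int_{\rm BZ}\mathbf B\cdot\operatorname{curl}^{-1}\mathbf B$ be its helicity. Thus $\nu=-\mathcal I(\mathbf F)$. The Fourier modes on the Brillouin zone are labelled by $r\in\Lambda$, so $\operatorname{curl}^{-1}$ has norm $1/a$. This is the helicity–energy inequality [17], and it gives

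$$
|\mathcal I(\bar{\mathbf F})|\le\frac1a\,\frac{(2\pi)^3}{V}\max|\bar{\mathbf F}|^2\le\left[\frac{9\pi}{32}+O(\eta)\right]\frac{R^4}{Va}. \tag{12}
$$

*Short distances.* Let $G_0=1/(4\pi|x|)$ and $U=G_0-G_0*\chi_L*\chi_L$. Comparing Fourier coefficients, we have

$$
\mathcal I(\mathbf F)-\mathcal I(\bar{\mathbf F})=\int_{\rm BZ}dx\int_{\mathbb R^3}dy\;\mathbf F(x)\cdot[\nabla U(x-y)\times\mathbf F(y)] .
$$

By Newton's theorem, $\nabla U(x)=-\mu(|x|)\,x/(4\pi|x|^3)$, where $0\le\mu\le1$ and $\mu=0$ beyond $2L$. Each contributing pair $(x,y)$ lies in the ball of radius $3L$ about any point within distance $L$ of $x$. Averaging Eq. (9) over the center of the ball yields

$$
|\mathcal I(\mathbf F)-\mathcal I(\bar{\mathbf F})|=O\!\left(\frac{(RL)^4}{VL^3}\right)=O\!\left(\frac{\eta R^4}{Va}\right).
$$

Together with Eq. (12), this proves Eq. (5).

### 3.3. Axial gauge and polarization

Here no condition is placed on the size of the gap. We use coordinates $x_i=k_i/2\pi$ of unit period, and write $F=F_1\,dx_2\wedge dx_3+\text{cyclic}$.

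Let $E_i$ be the average over $x_i$. Let $I_i$ be convolution in $x_i$ with the periodic sawtooth $s(x)=\frac12-x$, $0<x<1$, so that $\partial_iI_i=1-E_i$. Let $\iota_i$ denote contraction with $\partial_i$. Since $d\iota_iF=\partial_iF$ and $E_1E_2E_3F=0$, the form

$$
A=I_1\iota_1F+E_1I_2\iota_2F+E_1E_2I_3\iota_3F
$$

satisfies $dA=F$. Accordingly $\nu=\nu_1+\nu_2+\nu_3$, with

$$
\nu_i=-\int s(x_i-x_i')\det(\mathbf F(x),\mathbf F(x'),e_i). \tag{13}
$$

The integral runs over $x$ and $x_1',\dots,x_i'$, while $x_j'=x_j$ for $j>i$.

At fixed $x_3$, the integral $\int|F_3|\,dx_1dx_2$ is the mean number of regular preimages of a point $p\in\mathbb S^2$ under $\mathbf d/|\mathbf d|$. The preimages of $p$ and $-p$ are zeros of the two components of $\mathbf d$ normal to $p$. By the root count, they number at most $8R_1R_2$ together. Hence

$$
\int|F_3|\,dx_1dx_2\le4R_1R_2,
$$

and cyclically. With $|s|\le\frac12$, this gives $|\nu_2|\le16R_1R_2^2R_3$ and $|\nu_3|\le16R_1R_2R_3^2$.

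For $i=1$, the determinant in Eq. (13) is, up to sign, the normalized Jacobian of the map $\mathbb T^4\to\mathbb S^2\times\mathbb S^2$ given by the directions of $\mathbf d(x)$ and $\mathbf d(x')$. The number of regular preimages of the four points $(\pm p,\pm p')$ is at most the coefficient of $t_1t_1't_2t_3$ in

$$
(2R_1t_1+2R_2t_2+2R_3t_3)^2(2R_1t_1'+2R_2t_2+2R_3t_3)^2 .
$$

This coefficient is $128R_1^2R_2R_3$, so $|\nu_1|\le16R_1^2R_2R_3$. The upper bound in Eq. (7) follows.

The term $\nu_3$ has a direct meaning. Define a plane curve of zero mean by

$$
\Pi'(t)=\int(F_2,-F_1)(x_1,x_2,t)\,dx_1dx_2 . \tag{14}
$$

Up to a sign and a constant, $\Pi(t)$ is the polarization of the two-dimensional insulator at $x_3=t$ [18]. The curve is closed because the Chern numbers vanish. Equation (13) gives $\nu_3=\oint\det(\Pi,d\Pi)=2\mathcal A$, where $\mathcal A$ is the enclosed signed area. Thus

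$$
|\nu-2\mathcal A|\le16R_1R_2R_3(R_1+R_2). \tag{15}
$$

### 3.4. Two-dimensional pumps

For fixed $P$, Eq. (15) reads $\nu=2\mathcal A+O(R)$. It remains to bound the speed of the polarization. We use the norm with unit ball $P$,

$$
\|v\|_P=\max_w\frac{|w\cdot v|}{h_w},\qquad h_w=\max_{r\in P}w\cdot r,
$$

where $w$ runs over the edge normals of $P$.

Put $M=\lfloor(R/\gamma)^{1/3}\rfloor$ and $\ell=2\pi/M$. For each $w$ and each in-plane momentum $k_0$, the field

$$
f(y_1,y_2)=\mathbf d(k_0+y_1Rw/h_w,\;y_2)
$$

has hopping vectors in $[-R,R]^2$. By Eq. (10), its flux through a square of side $\ell$ has magnitude at most $[3+O(1/M)]R^2\ell^2/4\pi^2$.

Averaged over $k_0$, that flux equals $\pm(R\ell/2\pi h_w)\,w\cdot\Delta\Pi$. Here $\Delta\Pi$ is the change of $\Pi$ over the corresponding interval of length $1/M$. Therefore

$$
\|\Delta\Pi\|_P\le[3+O(1/M)]\,R/M . \tag{16}
$$

The same averaging applied to Eq. (8) shows that each such arc of $\Pi$ has length $O(R/M)$. The polygon with vertices $\Pi(j/M)$ thus has signed area $\mathcal A+O(R^2/M)$, and $P$-length at most $[3+O(1/M)]R$.

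Busemann's isoperimetric inequality states that a simple closed curve of $P$-length $\mathcal L$ encloses an area of at most $\mathcal L^2/(4|P^\circ|)$ [19]. Splitting a closed polygon into simple loops extends this bound to its signed area. Equation (6) follows.

## 4. Engineering models with large Hopf index

Equation (15) suggests pumping the polarization around a large loop. We first give an exact version of this principle, and then apply it to three families of models.

The underlying topology is known. The fundamental group of the space of degree-zero maps $\mathbb T^2\to\mathbb S^2$ is a Heisenberg group [20]. A relation between the Hopf index and symmetry-protected returning pumps was found in Ref. [21]. Our task is to traverse the loop at the least cost in range.

### 4.1. An area formula

Cut the Brillouin zone at constant values of $k_3$ into consecutive slabs $S_1,\dots,S_M$. Suppose that $F=d\alpha_j$ on $S_j$, with $\alpha_j\wedge d\alpha_j=0$. Suppose also that $\alpha_j$ restricts to closed forms on the bottom and top faces, with period vectors $b_j,c_j\in\mathbb R^2$. If the vectors $p_j=c_j-b_j$ sum to zero, then the Chern numbers vanish and

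$$
\nu=\sum_{i<j}\det(p_i,p_j)-\sum_j\det(b_j,c_j). \tag{17}
$$

The first sum is twice the signed area of the polygon with sides $p_j$.

To prove this, add to each $\alpha_j$ a closed form $\beta_j$ pulled back from $\mathbb T^2$. Give $\beta_1$ the periods $-b_1$, and choose the others successively so that the restrictions of $\alpha_j+\beta_j$ agree on common faces. Then $\beta_j$ has periods $\sum_{i<j}p_i-b_j$.

The mismatch on the last face has zero periods. It is therefore exact, and is removed by adding an exact form in $S_M$. We obtain a piecewise smooth global primitive $A$ of $F$. Stokes' theorem now gives

$$
-\int_{S_j}A\wedge F=\int_{\partial S_j}\beta_j\wedge\alpha_j=\det\Big(\sum_{i<j}p_i-b_j,\;p_j\Big),
$$

and summation yields Eq. (17).

### 4.2. Exactly solvable models

Let $u_1,\dots,u_{2m}\in\mathbb Z^2$ sum to zero, and put $t_j=\pi j/m$. The functions

$$
L_j(t)=\frac1{2m}\Big[1+2\sum_{q=1}^{m-1}\cos q(t-t_j)+\cos m(t-t_j)\Big]
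$$

satisfy $L_j(t_i)=\delta_{ij}$. Consider

$$
\mathbf d=(\operatorname{Re}\psi,\operatorname{Im}\psi,\sin mk_3),\qquad \psi=\sum_jL_j(k_3)\,e^{i(-1)^ju_j\cdot(k_1,k_2)} . \tag{18}
$$

This model is gapped, since $|\psi|=1$ wherever $\sin mk_3=0$.

Between $t_j$ and $t_{j+1}$, the unit vector $n=\mathbf d/|\mathbf d|$ stays in one hemisphere. We may therefore take

$$
\alpha_j=\frac{n_1\,dn_2-n_2\,dn_1}{4\pi[n_3+(-1)^j]} .
$$

This form is pulled back from a surface, so $\alpha_j\wedge d\alpha_j=0$. On the faces it equals $(-1)^jd(\arg\psi)/4\pi$. Hence $b_j=u_j/2$ and $c_j=-u_{j+1}/2$.

The vectors $-p_j=(u_j+u_{j+1})/2$ join consecutive midpoints of the polygon with sides $u_j$. The last sum in Eq. (17) restores the corner triangles. Consequently

$$
\nu=\sum_{i<j}\det(u_i,u_j). \tag{19}
$$

Now take $m=R_3$. Form a parallelogram from $\lfloor m/2\rfloor$ copies of each of $\pm(R_1,R_2)$ and $\lceil m/2\rceil$ copies of each of $\pm(-R_1,R_2)$. Its area is $2R_1R_2\lfloor m^2/4\rfloor$. This completes the proof of Result III.

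*A nearest-neighbor example.* The derivation of Eq. (19) uses only the winding numbers of $\psi$ at the points $t_j$. It therefore also applies to

$$
\begin{aligned}
d_1&=\cos^2k_3\cos k_1+\sin^2k_3\cos k_2,\\
d_2&=\cos mk_3\,(\cos k_3\sin k_1+\sin k_3\sin k_2),\\
d_3&=\sin mk_3,
\end{aligned}\tag{20}
$$

when $m$ is not divisible by four. At $k_3=t_j$, the $k_1$ and $k_2$ terms of $d_1+id_2$ trace two centered ellipses. One lies strictly inside the other, because $|\cos t_j|\ne|\sin t_j|$.

The larger ellipse fixes the winding, so $u_j$ is either $(\operatorname{sgn}\cos t_j,0)$ or $(0,\operatorname{sgn}\sin t_j)$. These steps form a rectangle with sides $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. The model (20) thus has $\nu=\lfloor m^2/2\rfloor$, with only nearest-neighbor hopping in the plane and $m+1$ harmonics.

### 4.3. Stacks of Thouless pumps

The sharp coefficients require faster pumps and control of the gap. Call a nowhere vanishing trigonometric polynomial $D(s,z)\in\mathbb R^3$, of period $2\pi$ in both variables, a *block*. For $r\in\Lambda$, let $\bar r\in\mathbb Z^2$ be its first two lattice coordinates.

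*Stacking rule.* Fix a finite list of blocks and $\varepsilon>0$. There exist $\delta>0$, a positive integer $n_0$ and integers $c(D)$ with the following property. Choose any finite sequence of blocks $D_j$ from the list, vectors $r_j\in\Lambda$ and integers $n_j\ge n_0$, such that

$$
p_j=[n_j\deg D_j+c(D_j)]\,\bar r_j\qquad\text{satisfy}\qquad\sum_jp_j=0 . \tag{21}
$$

Then for every integer $N\ge\sum_j(n_j+n_0)$ there is a Hopf insulator with gap ratio at least $\delta$ and

$$
\nu=\sum_{i<j}\det(p_i,p_j). \tag{22}
$$

Its nonzero hopping vectors have the form

$$
q_1r_j+(Nq_2+l)a_3,\qquad|l|\le\varepsilon N, \tag{23}
$$

where $(q_1,q_2)$ is a hopping vector of $D_j$.

*Construction.* Let $\theta$ increase from $0$ to $1$ on $\mathbb R$, with $\theta'$ a Schwartz function whose Fourier transform is supported in $[-\varepsilon,\varepsilon]$. Let $\Sigma$ consist of $0$ and all values of $D$, $\theta(z)D$ and $[1-\theta(z)]D$, for the blocks in the list.

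The set $\Sigma\subset\mathbb R^3$ is compact. It has measure zero, since these are smooth functions of two variables. We can thus choose $v$ with $-v\notin\Sigma$ and $|v|<\min|D|$ for every block.

On a circle of length $2\pi N$, place consecutive intervals $[z_j,z_j+2\pi n_j]$ with $z_j\in2\pi\mathbb Z$, separated by at least $2\pi n_0$. Let $W_j$ be the $2\pi N$-periodization of $\theta(z-z_j)-\theta(z-z_j-2\pi n_j)$, and set

$$
\mathbf d(k)=v+\sum_jW_j(Nk_3)\,D_j(r_j\cdot k,\,Nk_3). \tag{24}
$$

Poisson summation gives Eq. (23).

*The gap.* Define $\mathbf d^0$ by the same formula, with $\theta$ smoothly cut off so that it equals $0$ for $z\le-n_0$ and $1$ for $z\ge n_0$. The tails of $\theta$ decay rapidly, and the endpoints of the intervals are at least $2\pi n_0$ apart. The summed cutoff errors hence tend to zero as $n_0\to\infty$, uniformly in all the choices.

For large $n_0$, both $\mathbf d(k)$ and $\mathbf d^0(k)$ therefore lie within $\frac12\operatorname{dist}(-v,\Sigma)$ of a common point of $v+\Sigma$. This gives a uniform gap ratio, and a gapped linear homotopy from $\mathbf d$ to $\mathbf d^0$.

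*The index.* The field $\mathbf d^0$ is constant midway between the intervals. Cut the Brillouin zone there. In slab $j$, the field is pulled back from a map on the $(s,z)$ cylinder that is constant near both ends.

Increasing $n_j$ by one inserts a full period of $D_j+v$, whose degree is $\deg D_j$. The cylinder map thus has degree $n_j\deg D_j+c(D_j)$ for a fixed integer $c(D_j)$.

If its curvature is $\phi\,ds\wedge dz$, take for $\alpha_j$ the pullback of $-(\int^z\phi\,dz')\,ds$, integrated from the bottom end. Then $\alpha_j\wedge d\alpha_j=0$, and the bottom and top periods are $0$ and $-p_j$. Equation (17) gives Eq. (22).

### 4.4. Optimal pumps

A Chern number of three is possible with first- and second-neighbor hopping (see also Ref. [12]). A convenient block is

$$
D=\big(\sin s\sin z,\;\cos s\cos z,\;2(1+\cos s)(1+\sin z)-1\big). \tag{25}
$$

At the four points with $\cos s=\sin z=0$, one has $J=1$ and $D_3=1$. At the four points with $\sin s=\cos z=0$, one has $J=-1$, and $D_3$ takes the values $7,-1,-1,-1$. Equation (4) gives $\deg D=3$.

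Let $r_j$ be the vertices of $P$ in counterclockwise order. After a quarter turn, $P^\circ$ has sides $\mu_jr_j$ with $\mu_j>0$. Dividing it into triangles from the origin shows that $\sum_j\mu_j=2|P^\circ|$. The weights $\lambda_j=\mu_j/(2|P^\circ|)$ therefore sum to one, and the polygon with sides $\lambda_jr_j$ has area $1/(4|P^\circ|)$.

Apply the stacking rule with $N=\lfloor R/(1+\varepsilon)\rfloor$ and $n_j=\lfloor\lambda_jN\rfloor-n_0$. The $p_j$ cancel in opposite pairs, and the hopping vectors lie in $P\times[-R,R]$. The index is

$$
\nu=\frac{9N^2}{2|P^\circ|}+O(N).
$$

Since $\varepsilon$ is arbitrary, this completes the proof of Result II.

### 4.5. Optimal isotropic models

Equality in Eq. (12) is approached by a curvature of constant magnitude whose direction rotates once across the Brillouin zone. We first construct a block with almost the limiting flux density, and then rotate it from slab to slab. Fix a small $\varepsilon>0$.

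*A block adapted to the disc.* Every centrally symmetric polygon is a sum of segments. We can thus choose pairwise nonparallel $v_i\in\mathbb Z^2$ such that $Z=\sum_i[-v_i,v_i]$ lies in a disc of radius $\rho_0$ and has $|Z|\ge(1-\varepsilon/2)\pi\rho_0^2$. With generic phases, put

$$
g_1=\prod_i\sin(v_i\cdot k+\varphi_i),\qquad g_2=\prod_i\sin(v_i\cdot k+\varphi_i'),\qquad k\in\mathbb T^2 .
$$

These functions have hopping vectors in $Z$. Their common zeros are nondegenerate and number $4\sum_{i\ne j}|\det(v_i,v_j)|=2|Z|$. Every sufficiently small value of $(g_1,g_2)$ then also has exactly $2|Z|$ preimages, all regular.

We compose this map with products of linear factors, of the kind used in the extremal examples for polynomial vector fields [14]. For odd $m$ and small $\tau>0$, let

$$
\Phi(y)=\prod_{i=1}^{2m}(y-i\tau),\qquad\Psi(y)=\prod_{i=m+1}^{3m}\big(y-(i+\tfrac12)\tau\big),
$$

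$$
D=\big(\Phi(g_1),\;\Phi(g_2),\;J_g\,\Psi(g_1+g_2)\big), \tag{26}
$$

where $J_g$ is the Jacobian of $(g_1,g_2)$. The first two components vanish exactly at the preimages of the points $(i\tau,j\tau)$, $1\le i,j\le2m$. The third is nonzero there, so $D$ is a block.

The factor $J_g$ cancels the orientation of each preimage. Its sign in Eq. (4) is therefore $(-1)^{i+j}\operatorname{sgn}\Psi((i+j)\tau)$. This is $+1$ for the $3m^2+m$ pairs with $m+1\le i+j\le3m+1$. Each of the two remaining corners of the grid contributes $1-2+\dots-(m-1)=-(m-1)/2$. Hence

$$
C:=\deg D=(3m^2+1)|Z| .
$$

The hopping vectors of $D$ lie in a disc of radius $\rho=(2m+2)\rho_0$. For large $m$,

$$
C\ge(1-\varepsilon)\,\tfrac34\pi\rho^2 . \tag{27}
$$

*The rotating stack.* Choose the lattice basis with $|a_3|=a$, and put $N=\lfloor R/((1+2\varepsilon)\rho a)\rfloor$. The list of blocks consists of $D$ and the standard degree-one model $D'=(\sin s,\sin z,\cos s+\cos z-1)$.

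Fix a large even $M$. Take $M$ equally spaced unit vectors $e_j$ normal to $a_3$, in counterclockwise order. Choose lattice vectors $r_j=Na\,e_j+O(1)$ with $r_{j+M/2}=-r_j$.

Stack $M$ copies of $D$ with these vectors and a common $n_j=n$, where $n_0\le n\le n_*=\lfloor(1-\varepsilon)N/M\rfloor$. The vectors (23) have length at most $Na(\rho+\varepsilon)+O(1)$, which is less than $R$ for large $R$.

Since $\det(\bar r_i,\bar r_j)=\det(r_i,r_j,a_3)/V$, Eq. (22) reduces to the area of a nearly regular polygon:

$$
\nu(n)=[nC+c(D)]^2\,\Omega,\qquad \Omega=\frac{2a}{V}\,\frac{M(Na)^2}{4}\cot\frac\pi M+O(N). \tag{28}
$$

Take $n=n_*$. Let $R\to\infty$, then $M\to\infty$, and finally $\varepsilon\to0$. By Eq. (27), the resulting lower bound on $\nu Va/R^4$ tends to

$$
\frac1{2\pi}\Big(\frac{3\pi}4\Big)^2=\frac{9\pi}{32}.
$$

*All intermediate integers.* One has $\nu(n_0)=O(N^2)$ and $\nu(n+1)-\nu(n)=O(N^3)$. Any integer between $0$ and $\nu(n_*)$ is therefore $\nu(n)+\nu'$ for some $n$, with $\nu'=O(N^3)$.

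With $b=\lceil N^{4/5}\rceil$ and $N$ large, write $\nu'=\sum_{i=0}^3x_ib^i$, where $|x_i|<b$. Each term has the form $\mu^2xy$ with $x=x_i$ and $\mu,y\in\{1,b\}$. In lattice coordinates, this is twice the signed area of the triangle with sides $\mu u$, where

$$
u=xa_1,\qquad ya_2,\qquad -xa_1-ya_2 .
$$

A side $\mu u$ is produced by two consecutive copies of $D'$, with $(r_j,n_j)=(u,n_0+\mu)$ and $(-u,n_0)$.

Append these four triangles to the stack. They occupy $o(N)$ periods and have hopping vectors shorter than $R$. The signed areas of consecutive closed polygons add, so the index becomes $\nu(n)+\nu'$. Negative values follow from $k\to-k$. The gap ratio depends only on the two blocks and on $\varepsilon$. This completes the proof of Result I.

## 5. Conclusion and outlook

We have determined the leading growth of the largest Hopf index, including its coefficient, for isotropic hopping and for two-dimensional pumps. Finite range limits the locally averaged Berry flux, and thereby the speed of the polarization. The best models move the polarization at this speed around the loop of largest area.

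Two limitations should be noted. First, the sharp coefficients are proved for gap ratios $e^{-o(R)}$. For smaller gaps, Eq. (7) still fixes the order of growth, but we do not know whether the coefficient can increase. Second, the nearly optimal models are asymptotic, and we have not estimated how their gap depends on $\varepsilon$. For optical lattices, the simpler model (20) is the natural starting point, since it requires only modulated nearest-neighbor couplings and an on-site term.

## Appendix A. Derivation of the local bounds

This Appendix proves Eqs. (8)–(10).

### A.1. Chern number and hopping area

Let $f:\mathbb T^2\to\mathbb R^3\setminus\{0\}$ have hopping vectors in a compact convex set $K=-K$. Then

$$
|\deg f|\le\tfrac34|K| . \tag{A1}
$$

The argument is the signature method of Refs. [13,14], applied to Chern numbers in Ref. [12]. We include it in the form needed here.

Replace $K$ by the convex hull of its lattice points. If this has no interior, the degree is zero. Otherwise, perturb $f$ slightly so that it is generic with Newton polygon $K$. Then $f_1$ is irreducible by Bertini's theorem. The set $X\subset\mathbb C^2/2\pi\mathbb Z^2$ of common zeros of $f_1,f_2$ consists of $2|K|$ simple points, and $f_3\ne0$ on $X$.

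The functions on $X$ with $u(\bar k)=\overline{u(k)}$ form a real space of dimension $2|K|$. On this space, consider the nondegenerate quadratic form

$$
\mathcal Q(u)=\sum_Xf_3u^2/J .
$$

Conjugate pairs of nonreal points contribute zero signature. By Eq. (4), the signature is $2\deg f$.

The toric Euler–Jacobi formula [22] states that, for such generic $f_1,f_2$, one has $\sum_Xg/J=0$ whenever the hopping vectors of $g$ lie in the interior of $2K$. Thus $\mathcal Q$ vanishes on all real trigonometric polynomials $u$ with hopping vectors in the interior of $K/2$.

No nonzero such $u$ vanishes on all of $X$. Indeed, $f_1$ cannot divide $u$, so the root count allows them at most $|K|$ common zeros. We have therefore found a null subspace of $\mathcal Q$, whose dimension gives

$$
2|\deg f|\le2|K|-2\,\#\big(\mathbb Z^2\cap\operatorname{int}(K/2)\big).
$$

Apply this to $f(Nk)$, divide by $N^2$, and let $N\to\infty$. This proves Eq. (A1).

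### A.2. Local counting

Let $\omega_\kappa=\chi_\kappa*\omega$ for $0<\kappa\le1$, with $\chi$ as in Sec. 3.2. This form is smooth, and equals $\omega$ for $|y|\ge\kappa$ by Newton's theorem. Its coefficients are $O(\kappa^{-2})$ and their derivatives are $O(\kappa^{-3})$.

Write $\|g\|=|g|+|\nabla g|/R$, evaluated pointwise. For maps with gradients $O(R)$,

$$
|f^*\omega_\kappa-g^*\omega_\kappa|=O(R^2\kappa^{-3})\,\|f-g\| . \tag{A2}
$$

Suppose that $|f|\le1$ and that $f$ has range $R$. The derivative inequality for functions of exponential type [23] bounds its $j$th directional derivatives by $R^j$. On a ball of radius $h\ge1/R$, its Taylor polynomial $T$ of degree $n=\lceil10Rh\rceil$ thus satisfies

$$
|f-T|\le e^{-10Rh},\qquad\|f-T\|=O\big((Rh)^n/n!\big)=O(e^{-10Rh}). \tag{A3}
$$

*In the plane.* For any constant vector $v$, Bézout's theorem allows each direction at most $n^2$ regular preimages under $T-v$. The area formula gives $\int|(T-v)^*\omega|\le n^2$. Averaging over $v$ gives the same bound for $T^*\omega_\kappa$. By Eqs. (A2) and (A3),

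$$
\int_B|f^*\omega_\kappa|=O(R^2h^2)\qquad\text{if }Rh\ge1+\ln(1/\kappa). \tag{A4}
$$

No lower bound on $|f|$ is needed here. When $|f|\ge\delta$, the choice $\kappa=\delta$ gives Eq. (8).

*In space.* Let $|f|\ge\delta$ and $Rh\ge\gamma$. Then $|T|\ge\delta/2$ on $B$. Since $|x-y|^{-2}$ is integrable, replacing $f$ by $T$ changes the integral in Eq. (9) by

$$
O(R^4h^4\delta^{-5}e^{-10Rh})=O(R^4h^4).
$$

For $T$, the integral is an average crossing number in the sense of Ref. [24]. Its integrand is a constant times the absolute Jacobian of

$$
(x,y)\mapsto\left(\frac{T(x)}{|T(x)|},\frac{T(y)}{|T(y)|},\frac{x-y}{|x-y|}\right)\in(\mathbb S^2)^3 .
$$

A regular preimage is a nondegenerate solution of four equations of degree at most $n$ and two linear equations. There are at most $n^4$ of these, and the area formula proves Eq. (9).

### A.3. Flux through a square

We prove Eq. (10) by turning a patch of $f$ into a periodic model. By Eq. (8), we may assume that $\eta$ is smaller than any fixed absolute constant. Take $Q=[-\ell/2,\ell/2]^2$, and define

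$$
\beta=\frac{3\gamma}{\eta},\qquad w(x)=e^{-\beta|x|^2/\ell^2},\qquad G(x)=\sum_{m\in\mathbb Z^2}w(x-\ell m)f(x-\ell m).
$$

Note that $\beta/\ell=3\eta R$ and $R\ell\le\beta^2$. Also $|G|\le3/2$ and $|\nabla G|=O(R)$. Let $Q'$ be $Q$ with a frame of width $\eta\ell$ removed.

*The interior.* At a point of $Q$ at distance $s\ell$ from its boundary,

$$
w(x-\ell m)/w(x)\le e^{-2\beta s(|m_1|+|m_2|)} .
$$

On $Q'$ we have $2\beta s\ge6\gamma$. It follows that $|G/w-f|\le5e^{-2\beta s}\le\delta/2$ and $\|G/w-f\|=O(e^{-2\beta s})$ there.

A positive scalar factor does not change the curvature. Apply Eq. (A2) to $G/w$ and $f$ with cutoff $\delta/2$, and integrate over $s\ge\eta$. This gives

$$
\int_{Q'}|G^*\omega-F|=O\big(R^2\ell^2\delta^{-3}e^{-6\gamma}/\beta\big)=O(\eta R^2\ell^2). \tag{A5}
$$

Moreover $|G|\ge e^{-\beta/2}\delta/2\ge e^{-\beta}$ on $Q'$. From now on put $\kappa=e^{-\beta}$, so that $G^*\omega=G^*\omega_\kappa$ on $Q'$.

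*Fourier truncation.* The Fourier coefficient of $G$ at $q\in(2\pi/\ell)\mathbb Z^2$ is

$$
G_q=\ell^{-2}\int_{\mathbb R^2}wf\,e^{-iq\cdot x}\,dx .
$$

By the Phragmén–Lindelöf theorem [23], each component of $f(x+iy)$ is bounded by $\exp(\max_{r\in K}r\cdot y)$. Shift the contour by $2\beta$-scaled distance $\ell^2\operatorname{dist}(q,K)/2\beta$ along the normal separating $q$ from $K$. We obtain

$$
|G_q|=O\big(e^{-\ell^2\operatorname{dist}(q,K)^2/4\beta}\big).
$$

Let $K'$ be the set of points within distance $8\beta/\ell=24\eta R$ of $K$, and let $g$ contain the modes of $G$ in $K'$. The discarded modes and their gradients sum to at most a polynomial in $\beta$ times $e^{-16\beta}$, in the sense of $\|\cdot\|$. Hence $\|g-G\|=O(e^{-15\beta})$, and Eq. (A2) gives

$$
|g^*\omega_\kappa-G^*\omega_\kappa|=O(R^2e^{-12\beta})=O(\eta R^2). \tag{A6}
$$

*The frame.* The set $Q\setminus Q'$ is covered by $O(1/\eta)$ discs of radius $h=5\eta\ell$. For these, $Rh=5\gamma/\eta\ge1+\ln(2/\kappa)$. The field $g/2$ is bounded by one and has range $2R$, and $(g/2)^*\omega_{\kappa/2}=g^*\omega_\kappa$. Equations (A4) and (8) therefore yield

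$$
\int_{Q\setminus Q'}\big(|g^*\omega_\kappa|+|F|\big)=O(\eta R^2\ell^2). \tag{A7}
$$

*The total flux.* For almost every $v$, the periodic field $g-v$ has no zero. Applying Eq. (A1) on the torus of side $\ell$, we find

$$
\left|\int_Qg^*\omega_\kappa\right|=\left|\int\chi_\kappa(v)\deg(g-v)\,dv\right|\le\frac34\,|K'|\Big(\frac{\ell}{2\pi}\Big)^2 .
$$

Since $|K'|=|K|+O(\eta R^2)$, combining this with Eqs. (A5)–(A7) proves Eq. (10).
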